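\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\Mfin}{\mathsf{M}_{\mathrm{fin}}}
\newcommand{\HIZ}{H_{\mathrm{IZ}}}
\newcommand{\cH}{\check{H}}
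\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\src}{\operatorname{s}}
\newcommand{\trg}{\operatorname{t}}
\newcommand{\Neb}{\operatorname{Neb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\toto}{\rightrightarrows}

\subjclass[2020]{Primary 55N05, 58A40; Secondary 22A22, 18F20}
\keywords{diffeology, \v{C}ech cohomology, gauge monoid, Lie groupoid, orbit space}

\begin{document}

\title{The \v{C}ech Cohomologies of a Diffeological Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the open problem of whether the \v{C}ech cohomology of Iglesias-Zemmour, that of Krepski, Watts and Wolbert, and the $\infty$-stack cohomology of Minichiello agree on diffeological spaces. The first and the third agree on every space and in every degree, as had been conjectured. The second differs from them in every degree from $2$ on, already for orbit spaces of \'etale Lie groupoids. For orbit spaces of proper Lie groupoids and discrete coefficients, all three agree.
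\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many diffeological spaces, such as irrational tori and other leaf spaces, have too few open sets for classical \v{C}ech cohomology to detect anything. Several replacements have been built from plots. Iglesias-Zemmour \cite{IZ24} takes the cohomology of the gauge monoid of a nebula, and uses it to measure the failure of the de Rham theorem. Krepski, Watts and Wolbert \cite{KWW} take the cohomology of nebulaic groupoids and pass to a limit over generating families; in degree $1$ this classifies principal bundles. Minichiello \cite{Min24a,Min24b} regards a diffeological space as a simplicial presheaf and obtains $\infty$-stack cohomology, which is the setting for gerbes and differential cohomology.

It is natural to ask whether these are one theory. They are compared in \cite[Section 5.3]{Min24a}, and the introduction of \cite{Min24b} records both that no two of them are known to agree in general and the conjecture that the first agrees with the third. The earlier evidence concerns low degrees and particular spaces. The second and third theories classify the same bundles in degree $1$ \cite{KWW,Min24a}. Kuribayashi \cite{Kur} relates the first to singular de Rham cohomology in degree $1$. For irrational tori and discrete real coefficients, the first and third agree in all degrees \cite{IZ24,Min24b}.

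In this paper, we prove the following.
\begin{enumerate}
\item The conjecture is true for every diffeological space, in every degree, and for every abelian sheaf of coefficients (Theorem~\ref{t:main}). With discrete coefficients, Iglesias-Zemmour's theory is smooth singular cohomology.
\item The natural map from the Krepski--Watts--Wolbert theory to the other two is bijective in degrees $0$ and $1$ and injective in degree $2$, and no more is true in general. It can fail to be surjective in each degree $k\geq2$, and to be injective in each degree $k\geq3$ (Theorem~\ref{t:failure}). There is also a counterexample whose topology is metrisable (Proposition~\ref{p:hausdorff}).
\item With discrete coefficients, that map is bijective in all degrees for the orbit space of a proper Lie groupoid (Theorem~\ref{t:proper}). This includes all orbifolds and all quotients of manifolds by compact Lie groups.
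\end{enumerate}

Section~\ref{s:lie} uses an argument from Watts' proof that diffeologically Morita equivalent Lie groupoids are Morita equivalent in the Lie sense \cite[Lemma 5.5, Proposition 5.8]{Watts}. It has two steps. An arbitrary diffeological groupoid in a Morita equivalence is traded for a pullback to a cover by charts, chosen so small that local lifts exist. A local lift is then moved by arrows until it passes through any prescribed point. We use the first step to control the limit over all generating families, and the second to compare slices of a proper groupoid. The second step also has an analogue in our proof of the conjecture: the gauge monoid can move one fixed lift of a plot onto every other lift, and it can do so coherently enough to give a cone. The device that makes room for the cone is a displacement argument of the kind introduced by Mather \cite{Mat}. That \v{C}ech and sheaf cohomology can differ on a topological space that is not paracompact Hausdorff goes back to Grothendieck \cite[\S3.8]{Gro}, and our \'etale examples are of this nature.

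Section~\ref{s:prelim} fixes the definitions. The conjecture is proved in Section~\ref{s:monoid}. We turn to nebulaic groupoids in Section~\ref{s:nebulaic}, and to orbit spaces of Lie groupoids in Section~\ref{s:lie}. Section~\ref{s:apps} contains applications and further examples. There we also show that the conjecture would be false, already for the $2$-sphere, if cochains were required to be smooth in the monoid variables.

We refer to \cite{IZ13} for diffeology and to \cite{God} for sheaf theory. Our coefficients are sheaves on cartesian open sets, which is the common ground of the three theories; \cite{KWW} also allows sheaves defined only on the plots of one space. We do not treat a fourth theory, due to Ahmadi \cite{Ahm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $U_p$ for the domain of a plot $p$ of a diffeological space $X$. A family of plots $\calF$ is \textbf{generating} if every plot factors locally through its members. Its \textbf{nebula} is $\Neb(\calF)=\coprod_{p\in\calF}U_p$, and the evaluation map $\ev\colon\Neb(\calF)\to X$ is a subduction. A plot is \textbf{round} if its domain is an open ball in some $\RR^n$, $n\geq0$. Topological terms refer to the D-topology, and a \textbf{component} is a smooth path component. Manifolds are Hausdorff and second-countable unless we say otherwise.

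\begin{definition}[Sheaf Cohomology]\label{d:sheaf}
An \textbf{abelian sheaf} is a sheaf of abelian groups on the site of cartesian open sets, smooth maps and open covers. A diffeological space $X$ is a sheaf of sets on this site. Let $\ZZ[X]$ be the free abelian sheaf on it. For an abelian sheaf $A$, put
$$A(X):=\Hom(\ZZ[X],A)\qquad\text{and}\qquad H^k(X,A):=\Ext^k(\ZZ[X],A).$$
\end{definition}

Abelian diffeological groups and the sheaves $\Omega^q$ of differential forms are examples. We call $A$ \textbf{discrete} if it is an abelian group with the discrete diffeology. Then $A(X)$ consists of the functions $X\to A$ that are constant on components.

\begin{definition}[$\infty$-Stack Cohomology]\label{d:stack}
Let $\mathbf{Cart}$ be the site of manifolds diffeomorphic to some $\RR^n$, with good open covers. Let $\mathbf{B}^kA$ be the simplicial presheaf on $\mathbf{Cart}$ associated by the Dold--Kan correspondence with $A$ placed in degree $k$. The \textbf{$\infty$-stack cohomology} $H^k_\infty(X,A)$ of \cite{Min24a} is $\pi_0$ of the derived mapping space from $X$ to $\mathbf{B}^kA$ in the \v{C}ech-local projective model structure.
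\end{definition}

\begin{definition}[Gauge Monoid]\label{d:monoid}
Let $\calB$ be the family of all round plots of $X$, and let $N:=\Neb(\calB)$. The \textbf{gauge monoid} is
$$\Mon:=\{m\in C^\infty(N,N)\mid \ev\circ m=\ev\}.$$
Regard $\Mon$ as a set, and define maps $d_i\colon\Mon^k\times N\to\Mon^{k-1}\times N$ by
$$d_i(m_k,\dots,m_1,n):=\begin{cases}(m_k,\dots,m_2,m_1(n))& i=0,\\ (m_k,\dots,m_{i+1}m_i,\dots,m_1,n)&0<i<k,\\ (m_{k-1},\dots,m_1,n)& i=k.\end{cases}$$
The \textbf{bar complex} is $\ZZ[\Mon^\bullet\times N]$ with $\partial=\sum(-1)^id_i$. Applying $\Hom(-,A)$ gives the complex of all functions $\Mon^k\to A(N)$. Its cohomology is \textbf{Iglesias-Zemmour's \v{C}ech cohomology} $\HIZ^k(X,A)$.
\end{definition}

One may replace $\Mon$ by the submonoid $\Mfin$ of maps that are the identity on all but finitely many components of $N$, as in \cite{Kur}. We treat both monoids.

\begin{definition}[Nebulaic \v{C}ech Cohomology]\label{d:nebulaic}
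For a subduction $Y\to X$, let $Y_k$ be the $(k+1)$-fold fibre product of $Y$ over $X$. Thus $Y_\bullet$ is the nerve of the relation groupoid $Y\times_XY\toto Y$. Write $\cH^k(Y/X,A)$ for the cohomology of the complex $A(Y_\bullet)$. A subduction $Y'\to X$ \textbf{refines} $Y\to X$ if there is a smooth map $Y'\to Y$ over $X$; all such maps induce the same map in cohomology. The \textbf{Krepski--Watts--Wolbert cohomology} is
$$\cH^k(X,A):=\varinjlim_{\calF}\cH^k(\Neb(\calF)/X,A),$$
where the limit is over generating families, ordered by refinement.
\end{definition}

\begin{remark}\label{r:comparison}
Every subduction $Y\to X$ is refined by a nebula of round plots, and so there is a canonical map $\cH^k(Y/X,A)\to\cH^k(X,A)$. Since $Y\to X$ is surjective on germs of plots, $\ZZ[Y_\bullet]$ is a resolution of $\ZZ[X]$. This gives a natural spectral sequence
\begin{equation}\label{e:ss}
E_1^{p,q}=H^q(Y_p,A)\Longrightarrow H^{p+q}(X,A).
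\end{equation}
We denote by $\kappa$ its edge map $\cH^k(Y/X,A)\to H^k(X,A)$, and also the resulting \textbf{comparison map} $\cH^k(X,A)\to H^k(X,A)$.
\end{remark}

We will compute examples with the following form of the Mayer--Vietoris sequence.

\begin{lemma}\label{l:mv}
Let $P\to X$ be a smooth injection and $Q\to X$ a smooth map such that $P\amalg Q\to X$ is a subduction, and put $R:=P\times_XQ$. Suppose that any two plots of $Q$ inducing the same plot of $X$ are, near each point, either equal or both plots of $R$. Then there is a natural exact sequence
$$\cdots\to H^{k-1}(R,A)\to H^k(X,A)\to H^k(P,A)\oplus H^k(Q,A)\to H^k(R,A)\to\cdots.$$
\end{lemma}

\begin{proof}
The map from the pushout of sheaves $P\amalg_RQ$ to $X$ is locally surjective by the first hypothesis. It is locally injective by the second hypothesis and the injectivity of $P\to X$. So it is an isomorphism. The map $R\to Q$ is injective, and $\ZZ[-]$ preserves pushouts and injections. Hence $0\to\ZZ[R]\to\ZZ[P]\oplus\ZZ[Q]\to\ZZ[X]\to0$ is exact.
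\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gauge Monoid Resolution}\label{s:monoid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is to show that the bar complex is a projective resolution of $\ZZ[X]$. Projectivity is the content of the first lemma. It is the abelian case of the triviality of principal bundles over $\RR^n$, which is known for diffeological groups \cite[Chapter 8]{IZ13} and for sheaves of groups \cite{Pav}. We include a proof.

\begin{lemma}\label{l:projective}
The sheaf $\ZZ[\RR^n]$ is projective. Consequently, if $Y$ is a disjoint union of spaces diffeomorphic to balls, then $\ZZ[Y]$ is projective and $H^k(Y,A)=0$ for all $k>0$ and all $A$.
\end{lemma}

\begin{proof}
Let $B\to C$ be an epimorphism of abelian sheaves with kernel $A$, and let $c\in C(\RR^n)$. We must lift $c$ to $B(\RR^n)$. By a box we mean a product of compact intervals. A section of $A$ defined near a box $Q$ agrees near $Q$ with a global section: pull it back by a smooth map from $\RR^n$ into its domain that is the identity near $Q$.

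Call a box good if $c$ lifts to $B$ near it. Suppose that a coordinate hyperplane cuts $Q$ into good boxes $Q_1$ and $Q_2$, with lifts $b_1$ and $b_2$. Near the box $Q_1\cap Q_2$, the difference $b_1-b_2$ agrees with a global section of $A$. After adding this section to $b_2$, the two lifts glue to a lift near $Q$. Since $c$ lifts locally, repeated bisection shows that every box is good.

Now choose a lift $b_j$ near $[-j,j]^n$ for each $j\geq1$. Correct these inductively by global sections of $A$, so that $b_{j+1}=b_j$ near $[-j,j]^n$. They then glue to a lift of $c$. The last claim holds because $\ZZ[-]$ takes disjoint unions to direct sums.
\end{proof}

Fix a round plot $p\colon V\to X$, and let $L$ be the set of its lifts $V\to N$. The gauge monoid acts on $L$ by composition, and the formulas of Definition~\ref{d:monoid} make the free abelian groups $\ZZ[\Mon^k\times L]$ into a chain complex, augmented to $\ZZ$.

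\begin{proposition}[Acyclicity of the Set of Lifts]\label{p:acyclic}
The augmented complexes $\ZZ[\Mon^\bullet\times L]\to\ZZ$ and $\ZZ[\Mfin^\bullet\times L]\to\ZZ$ are exact.
\end{proposition}

To prove this, we need many copies of the nebula inside itself. Let $\varphi\in\calB$ have as its domain the ball in $\RR^n$ with centre $c$ and radius $\varepsilon$, where we take $\varepsilon=1$ if $n=0$. For $t\in\RR$, let $\varphi^t$ be the round plot $\varphi\circ\pr$ on the ball in $\RR^n\times\RR$ with centre $(c,t)$ and radius $\varepsilon$. The assignment $(\varphi,t)\mapsto\varphi^t$ is injective. Define $e_t\in\Mon$ by sending $u\in U_\varphi$ to $(u,t)\in U_{\varphi^t}$.

For $\calS\subseteq\calB$, let $N_\calS:=\coprod_{\varphi\in\calS}U_\varphi\subseteq N$. We say that a chain is \textbf{carried by $\calS$} if, in each of its terms $(m_k,\dots,m_1,f)$, the lift $f$ has image in $N_\calS$, and each $m_j$ maps $N_\calS$ into itself and is the identity outside $N_\calS$. Such chains form a subcomplex.

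\begin{lemma}\label{l:cone}
Suppose that $t\in\RR$ satisfies $\varphi^t\notin\calS$ for all $\varphi\in\calB$. Then every cycle of the augmented complex $\ZZ[\Mon^\bullet\times L]\to\ZZ$ that is carried by $\calS$ is a boundary. If $\calS$ is finite, it is the boundary of a chain in $\ZZ[\Mfin^\bullet\times L]$.
\end{lemma}

\begin{proof}
Let $f_0\in L$ be the lift $v\mapsto(v,t)\in U_{p^t}$. For a lift $f\colon V\to N_\calS$ of $p$, define $\theta_f\in\Mon$ by
$$\theta_f:=\begin{cases}f\circ\pr&\text{on }U_{p^t},\\ e_t&\text{on }N_\calS,\\ \id&\text{elsewhere.}\end{cases}$$
This makes sense because $p^t\notin\calS$. If $m$ preserves $N_\calS$ and is the identity outside it, then
\begin{equation}\label{e:theta}
\theta_f\circ f_0=f\qquad\text{and}\qquad m\circ\theta_f=\theta_{m\circ f}.
\end{equation}
Indeed, both sides of the second identity are $m\circ f\circ\pr$ on $U_{p^t}$. On the rest of $N$, the map $\theta_f$ does not depend on $f$ and has image outside $N_\calS$, where $m$ is the identity.

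On chains carried by $\calS$, put
$$h(m_k,\dots,m_1,f):=(m_k,\dots,m_1,\theta_f,f_0).$$
By \eqref{e:theta}, we have $d_0h=\id$, and $d_{i+1}h=hd_i$ for $0\leq i\leq k$ when $k\geq1$. So $\partial h+h\partial=\id$ in positive degrees, while $\partial h(f)=f-f_0$ in degree $0$. Thus a cycle $z$ of the augmented complex equals $\partial h(z)$. If $\calS$ is finite, then each $\theta_f$ and each $m_j$ lies in $\Mfin$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:acyclic}]
The augmentations are onto because $p\in\calB$.

A cycle for $\Mfin$ involves finitely many lifts and finitely many elements of $\Mfin$. Let $\calS$ index the components that contain the images of these lifts, the components on which one of these elements is not the identity, and the components into which the latter are mapped. Then $\calS$ is finite and carries the cycle. Lemma~\ref{l:cone} applies with any $t$ that is not the last coordinate of the centre of a ball in $N_\calS$.

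For $\Mon$, let $\calS:=\{\varphi^0\mid\varphi\in\calB\}$. The projections $U_{\varphi^0}\to U_\varphi$ define a map $\pr\colon N_\calS\to N$ with $\pr\circ e_0=\id$. For $m\in\Mon$, let $Tm\in\Mon$ be $e_0\circ m\circ\pr$ on $N_\calS$ and the identity elsewhere. Then
\begin{equation}\label{e:T}
T(mm')=(Tm)(Tm')\qquad\text{and}\qquad (Tm)e_0=e_0m.
\end{equation}
Hence $T_*(m_k,\dots,m_1,f):=(Tm_k,\dots,Tm_1,e_0f)$ is a chain map, and its image is carried by $\calS$. The prism operator
$$P(m_k,\dots,m_1,f):=\sum_{j=0}^k(-1)^j(Tm_k,\dots,Tm_{j+1},e_0,m_j,\dots,m_1,f)$$
satisfies $\partial P+P\partial=T_*-\id$. This is the usual computation for a natural transformation; it uses only \eqref{e:T}, and does not need $T$ to preserve the unit. So every cycle is homologous to one carried by $\calS$, and Lemma~\ref{l:cone} applies with $t=1$.
\end{proof}

We can now prove the conjecture.

\begin{theorem}[Iglesias-Zemmour's Cohomology is $\infty$-Stack Cohomology]\label{t:main}
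For every diffeological space $X$, abelian sheaf $A$ and $k\geq0$, there are isomorphisms, natural in $A$,
$$\HIZ^k(X,A)\cong H^k(X,A)\cong H^k_\infty(X,A).$$
This holds whether $\HIZ^k$ is defined with $\Mon$ or with $\Mfin$.
\end{theorem}

\begin{proof}
We write the proof for $\Mon$; it is the same for $\Mfin$. Let $V$ be a ball. Since $V$ is connected, a plot $V\to\Mon^k\times N$ consists of an element of $\Mon^k$, a plot $p\colon V\to X$, and a lift of $p$ to $N$. Sum Proposition~\ref{p:acyclic} over all $p$. We find that, before sheafification, the complex
\begin{equation}\label{e:bar}
\cdots\to\ZZ[\Mon^2\times N]\to\ZZ[\Mon\times N]\to\ZZ[N]\to\ZZ[X]\to0
\end{equation}
is exact on every ball. It is therefore an exact complex of sheaves. By Lemma~\ref{l:projective}, it is a projective resolution of $\ZZ[X]$. This gives the first isomorphism.

For a good open cover of $\RR^n$, the spectral sequence \eqref{e:ss} and Lemma~\ref{l:projective} show that the \v{C}ech complex of $A$ is a resolution of $A(\RR^n)$. This is the descent condition for $\mathbf{B}^kA$, which is therefore fibrant in the \v{C}ech-local structure. So the derived mapping space in Definition~\ref{d:stack} can be computed in the unlocalised projective structure. By the Dold--Kan correspondence, its $\pi_0$ is the group $\Ext^k$, in abelian presheaves on $\mathbf{Cart}$, from the free presheaf on $X$ to $A$. The unsheafified complex \eqref{e:bar} resolves that presheaf by direct sums of free presheaves on representables, and these are projective. Hence $H^k_\infty(X,A)\cong\HIZ^k(X,A)$.
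\end{proof}

\begin{remark}
Nothing changes if $\calB$ is taken to be the family of all plots whose domains are diffeomorphic to balls. In that case, define $\varphi^t$ on $U_\varphi\times(t-1,t+1)$.
\end{remark}

Let $S_j(X)$ be the free abelian group on the smooth maps to $X$ from the affine simplex $\{x\in\RR^{j+1}\mid\sum x_i=1\}$. The cohomology of $\Hom(S_\bullet(X),A)$ is \textbf{smooth singular cohomology}. Its agreement with $\infty$-stack cohomology for discrete $A$ is known \cite{BBP,Bunk}, but Proposition~\ref{p:acyclic} yields a direct comparison with $\HIZ$, which we will use later.

\begin{corollary}[Singular Cohomology]\label{c:singular}
If $A$ is discrete, then $\HIZ^k(X,A)$ is the smooth singular cohomology of $X$. In particular, it is invariant under smooth homotopy equivalence.
\end{corollary}

\begin{proof}
Consider the double complex $\ZZ[\Mon^k]\otimes S_j(N)$. Affine simplices are diffeomorphic to balls, so for fixed $j$ it resolves $S_j(X)$ by Proposition~\ref{p:acyclic}. The components of $N$ are convex, so for fixed $k$ it resolves $\ZZ[\Mon^k\times\calB]$. We obtain quasi-isomorphisms of complexes of free abelian groups
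\begin{equation}\label{e:zigzag}
\ZZ[\Mon^\bullet\times\calB]\longleftarrow\operatorname{Tot}\big(\ZZ[\Mon^\bullet]\otimes S_\bullet(N)\big)\longrightarrow S_\bullet(X).
\end{equation}
Apply $\Hom(-,A)$, and note that $A(N)$ is the group of functions $\calB\to A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nebulaic Groupoids}\label{s:nebulaic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem~\ref{t:main}, it remains to study the comparison map $\kappa\colon\cH^k(X,A)\to H^k(X,A)$. We begin with two general facts. In degree $1$, the first also follows from the classification of bundles in \cite{KWW,Min24a} when $A$ is a diffeological group.

\begin{proposition}[Low Degrees]\label{p:low}
For every $X$ and $A$, the map $\kappa$ is bijective in degrees $0$ and $1$, and injective in degree $2$.
\end{proposition}

\begin{proof}
Let $Y$ be a nebula of round plots. By Lemma~\ref{l:projective}, we have $E_1^{0,q}=0$ for $q>0$ in \eqref{e:ss}. The exact sequence of low-degree terms gives the claim for $\cH^k(Y/X,A)$. Such nebulae are cofinal, and direct limits are exact.
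\end{proof}

An open cover $\{V_\alpha\}$ of $X$ gives a subduction $\coprod V_\alpha\to X$. For discrete $A$, Remark~\ref{r:comparison} therefore provides a map
$$\lambda\colon\cH^k_{\mathrm{top}}(X,A)\to\cH^k(X,A)$$
from the \v{C}ech cohomology of the underlying topological space.

\begin{proposition}[Locally Contractible Spaces]\label{p:contractible}
Let $A$ be discrete. Suppose that $X$ is paracompact and Hausdorff, and that each point has a basis of smoothly contractible open neighbourhoods. Then $\kappa\circ\lambda$ is an isomorphism in every degree. In particular, $\kappa$ is surjective in every degree and bijective in degree $2$.
\end{proposition}

\begin{proof}
Let $I^\bullet$ be an injective resolution of $A$. The assignment $V\mapsto I^q(V)$, for open $V\subseteq X$, is a sheaf on the topological space $X$. It is flasque because $\ZZ[V]\to\ZZ[X]$ is injective. The complex $I^\bullet(V)$ computes $H^\bullet(V,A)$, which for smoothly contractible $V$ is $A$ in degree $0$ and zero otherwise, by Theorem~\ref{t:main} and Corollary~\ref{c:singular}. So we have a flasque resolution of the constant sheaf. It identifies $H^k(X,A)$ with the sheaf cohomology of the topological space $X$, and $\kappa\circ\lambda$ with the usual map from \v{C}ech to sheaf cohomology. That map is an isomorphism on paracompact Hausdorff spaces \cite[II.5.10]{God}.
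\end{proof}

Thus $H^k(X,A)$ is ordinary cohomology when $X$ is a manifold and $A$ is discrete. The proposition also applies to metrisable Fr\'echet manifolds, such as loop spaces. We do not know whether $\kappa$ is injective in degrees $k\geq3$ for these.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lie Groupoids}\label{s:lie}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now let $X$ be the orbit space of a Lie groupoid $\calG=(\calG_1\toto\calG_0)$, with the quotient diffeology and quotient map $\pi\colon\calG_0\to X$. Throughout this section, $A$ is discrete. We will see that $\kappa$ is an isomorphism if $\calG$ is proper, and that properness cannot be dropped.

Suppose first that $\calG$ is proper. Then $X$ is locally compact, Hausdorff and second-countable, hence metrisable. We use the linearisation theorem in the following form \cite{Zung,CS}. Every point of $\calG_0$ is the centre of a \textbf{slice}: a submanifold $S$, transverse to each orbit that it meets, which is identified with an open ball about $0$ in an orthogonal representation of a compact group $K$, in such a way that $\calG|_S\cong K\ltimes S$. Smaller concentric balls are again slices. We regard $\pi|_S$ as a round plot of $X$.

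The next lemma is the translation of lifts by arrows from \cite[Lemma 5.5]{Watts}, adapted to slices.

\begin{lemma}\label{l:translate}
Let $S$ be a slice whose centre lies over $x\in X$.
\begin{enumerate}
\item\label{i:subduction} The set $\pi(S)$ is open and smoothly contractible, and $S\to\pi(S)$ is a subduction. So any family of slices whose images cover $X$ is generating.
\item\label{i:tau} Let $S'$ be another slice, $n\in S'$ a point over $x$, and $O\subseteq S'$ an open neighbourhood of $n$. There are balls $B\subseteq S$ and $D\subseteq\RR^d$ centred at $0$, and a submersion $\tau\colon B\times D\to O$, such that $\tau(0,0)=n$ and $\pi(\tau(b,e))=\pi(b)$ for all $(b,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transversality, $\trg\colon\src^{-1}(S)\to\calG_0$ is a submersion. Its image is $\pi^{-1}(\pi(S))$, so $\pi(S)$ is open. A plot of $\pi(S)$ lifts locally to $\calG_0$, and then against this submersion to a plot $u\mapsto g_u$ of arrows. The plot $u\mapsto\src(g_u)$ is a lift to $S$. Scaling on $S$ commutes with $K$, and so descends to a smooth contraction of $\pi(S)$. This proves \eqref{i:subduction}.

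Again by transversality, $P:=\src^{-1}(S)\cap\trg^{-1}(S')$ is a manifold, and $\src\colon P\to S$ and $\trg\colon P\to S'$ are submersions. Choose an arrow in $P$ from the centre of $S$ to $n$. Take small coordinates $B\times D$ on $P$, centred at this arrow, in which $\src$ is the first projection. Then $\tau:=\trg$ proves \eqref{i:tau}.
\end{proof}

Fibre products of slices over $X$ are usually singular and disconnected. However, their components can be recognised near each fibre.

\begin{lemma}\label{l:components}
Let $Y$ be the nebula of a countable generating family of slices, let $x\in X$, and put $F:=\ev^{-1}(x)$. There are an open neighbourhood $W$ of $F$ in $Y$ and a locally constant map $\omega$ from $W$ to the set of components of $F$ with the following property. For every $k$, the component of $Y_k$ containing a point $(w_0,\dots,w_k)\in Y_k\cap W^{k+1}$ depends only on $(\omega(w_0),\dots,\omega(w_k))$.
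\end{lemma}

\begin{proof}
Fix a slice $S$ centred over $x$, with group $K$. For each $n\in F$, choose $\tau_n\colon B_n\times D_n\to Y$ as in Lemma~\ref{l:translate}, and let $W_n$ be its image, which is open. The centre is the only point of $S$ over $x$. So $W_n\cap F=\tau_n(\{0\}\times D_n)$, which lies in a single component of $F$. Hence the components of $F$ are open in $F$.

Fix a metric on $Y$, and let $r_n\in(0,\infty]$ be the distance from $n$ to the union of the other components of $F$. Shrink $B_n$ and $D_n$ so that $W_n$ lies in the open ball of radius $r_n/2$ about $n$. Then $W_n$ and $W_{n'}$ can meet only if $n$ and $n'$ lie in the same component of $F$. Put $W:=\bigcup W_n$, and let $\omega$ send $W_n$ to the component of $n$.

Given $(w_0,\dots,w_k)\in Y_k\cap W^{k+1}$, write $w_j=\tau_{n_j}(b_j,e_j)$. The points $b_0,\dots,b_k\in S$ have the same image in $X$, and so lie in one $K$-orbit. The same is then true of $sb_0,\dots,sb_k$ for every $s\in[0,1]$. Therefore
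$$s\mapsto\big(\tau_{n_0}(sb_0,se_0),\dots,\tau_{n_k}(sb_k,se_k)\big)$$
is a smooth path in $Y_k$ from $(n_0,\dots,n_k)$ to $(w_0,\dots,w_k)$. Finally, $F^{k+1}\subseteq Y_k$, and the component of $(n_0,\dots,n_k)$ in $F^{k+1}$ is the product of the components $\omega(w_j)$.
\end{proof}

\begin{theorem}[Proper Lie Groupoids]\label{t:proper}
Let $X$ be the orbit space of a proper Lie groupoid, and let $A$ be discrete. Then
$$\cH^k_{\mathrm{top}}(X,A)\overset{\lambda}{\longrightarrow}\cH^k(X,A)\overset{\kappa}{\longrightarrow}H^k(X,A)$$
are isomorphisms for all $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:translate} and Proposition~\ref{p:contractible}, $\kappa\circ\lambda$ is an isomorphism. So it suffices to show that $\lambda$ is surjective.

Represent a class in $\cH^k(X,A)$ by a cocycle on some generating family. Every sufficiently small slice with a given centre factors through a member of that family. Using an exhaustion of $X$ by compact sets, we can therefore refine it to a countable family of slices $S_i$ such that the sets $\pi(S_i)$ are locally finite, and such that smaller concentric balls $S_i'$ still have images covering $X$. Let $Y:=\coprod S_i$, and let $c\in A(Y_k)$ be the resulting cocycle. Let $C\subseteq Y$ be the union of the closures of the $S_i'$. These closures are compact and their images are locally finite, so $\ev|_C$ is a closed map.

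For $x\in X$, let $W_x$ and $\omega_x$ be given by Lemma~\ref{l:components}. Then
$$O_x:=X\setminus\ev(C\setminus W_x)$$
is an open neighbourhood of $x$. Since $X$ is metrisable, the cover $\{O_x\}$ has an open star refinement. For each $y\in X$, choose a slice $T_y$ centred over $y$ whose image $V_y:=\pi(T_y)$ lies in a member of this refinement. By Lemma~\ref{l:translate}\eqref{i:tau}, after shrinking $T_y$ there is a smooth map $\rho_y$ over $X$ from $T_y$ to one of the $S_i'$. The $T_y$ form a generating family, and the $\rho_y$ define a refinement $\rho\colon\coprod T_y\to Y$.

Suppose that $V_{y_0}\cap\dots\cap V_{y_k}\neq\emptyset$. Then all the $V_{y_j}$ lie in a single $O_x$, and so
$$\rho_{y_j}(T_{y_j})\subseteq C\cap\ev^{-1}(O_x)\subseteq W_x.$$
Each $T_{y_j}$ is connected, so $\omega_x\circ\rho_{y_j}$ is constant. By Lemma~\ref{l:components}, $\rho$ maps all of $T_{y_0}\times_X\dots\times_XT_{y_k}$ into one component of $Y_k$. Hence $\rho^*c$ is constant on this fibre product.

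It follows that $\rho^*c$ is the pullback of a \v{C}ech cochain of the open cover $\{V_y\}$. Pullback of cochains is injective, because the fibre products of the $T_y$ map onto the intersections of the $V_y$. So this cochain is a cocycle, and our class lies in the image of $\lambda$.
\end{proof}

We turn to groupoids that are not proper. Any second-countable manifold, Hausdorff or not, is the orbit space of an \'etale Lie groupoid, namely the relation groupoid of a countable atlas. As in \cite[Proposition 5.8]{Watts}, we can replace an arbitrary generating family by a cover with small charts. This shows that $\cH^k$ does not detect branching in codimension $2$ or more.

\begin{proposition}[Branching in Codimension Two]\label{p:branch}
Let $M$ be a manifold and $Z\subseteq M$ a closed submanifold of codimension at least $2$. Let $X$ be a manifold, not necessarily Hausdorff, and let $\varphi\colon X\to M$ be a surjective local diffeomorphism that is injective over $M\setminus Z$. Then $\cH^k(X,A)\cong H^k(M,A)$ for all $k$.
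\end{proposition}

\begin{proof}
Fix a Riemannian metric on $M$. Call an open set $W\subseteq X$ a sheet if $\varphi$ maps it diffeomorphically onto a strongly convex ball. A cover of $X$ by sheets is a generating family. Every generating family is refined by such a cover, since small charts lift to its nebula.

Let $W_0,\dots,W_k$ be sheets, and put $C:=\bigcap\varphi(W_j)$. Each point of $C\setminus Z$ has a single preimage, which lies in every $W_j$. So $\varphi$ maps $\bigcap W_j$ diffeomorphically onto an open set between $C\setminus Z$ and $C$. If $C$ is non-empty, then it is strongly convex, and $C\setminus Z$ is connected and dense in it. Thus $\bigcap W_j$ is empty if $C$ is empty, and is non-empty and connected otherwise.

Consequently, for any cover $\calW$ by sheets, $\varphi^*$ is an isomorphism from the \v{C}ech complex of $\{\varphi(W)\}_{W\in\calW}$ to that of $\calW$. The former cover has contractible or empty intersections, and so computes $H^k(M,A)$. These identifications are compatible with refinement.
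\end{proof}

\begin{theorem}[The Theories Differ]\label{t:failure}
Let $A$ be a non-zero discrete abelian group.
\begin{enumerate}
\item\label{i:notsurj} For each $k\geq2$, there is an \'etale Lie groupoid whose orbit space $X$ satisfies $\cH^k(X,A)=0$ and $H^k(X,A)\cong A$.
\item\label{i:notinj} For each $k\geq3$, there is an \'etale Lie groupoid whose orbit space $X$ satisfies $\cH^k(X,A)\cong A$ and $H^k(X,A)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{i:notsurj}, let $X$ be two copies of $\RR^k$ glued along $\RR^k\setminus\{0\}$. Proposition~\ref{p:branch} gives $\cH^k(X,A)\cong H^k(\RR^k,A)=0$. Lemma~\ref{l:mv} gives $H^k(X,A)\cong H^{k-1}(\RR^k\setminus\{0\},A)\cong A$.

For \eqref{i:notinj}, first let $k=3$. Let $M:=\Sph^3\subseteq\CC^2$, let $Z$ be the circle $\{z_2=0\}$, and put $P:=M\setminus Z$. Let $D\subseteq\CC$ be the open unit disc, put $Q:=\RR\times D$, and consider the local diffeomorphism
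$$\psi\colon Q\to M\colon(t,z)\mapsto\big(\sqrt{1-|z|^2}\,e^{it},z\big).$$
Let $X$ be the quotient of $P\amalg Q$ that identifies $(t,z)$ with $\psi(t,z)\in P$ whenever $z\neq0$. The equivalence relation is the union of the diagonal and the set of all pairs lying over a common point of $P$. It is open in the fibre product of $P\amalg Q$ with itself over $M$, and so is an \'etale Lie groupoid. Thus $X$ is a non-Hausdorff manifold: it is $\Sph^3$ with the circle $Z$ unwound to a line. Proposition~\ref{p:branch} applies to the induced map $X\to M$, and gives $\cH^3(X,A)\cong A$.

Lemma~\ref{l:mv} applies to $P$ and $Q$, with $R=\RR\times(D\setminus\{0\})$. Indeed, if two plots of $Q$ agree in $X$ and one takes a value in $\RR\times\{0\}$ at some point, then they agree at that point, and hence near it, because $\psi$ is locally injective. The function $z_2/|z_2|$ is a homotopy equivalence $P\to\Sph^1$, so $\psi\colon R\to P$ is a homotopy equivalence. Hence $H^j(X,A)\cong H^j(Q,A)$, which vanishes for all $j>0$.

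For $k>3$, take the product of every space above with the torus $\mathbb{T}^{k-3}$. The same argument gives $\cH^k\cong H^k(\Sph^3\times\mathbb{T}^{k-3},A)\cong A$ and $H^k\cong H^k(\mathbb{T}^{k-3},A)=0$.
\end{proof}

Proposition~\ref{p:low} is therefore sharp. Together with Theorem~\ref{t:main}, this answers the question of \cite{Min24b} for each pair of the three theories.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Applications \& Examples}\label{s:apps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we identify Iglesias-Zemmour's spectral sequence, and show that his cochains cannot be replaced by smooth ones. We then show that the failure in Theorem~\ref{t:failure} is caused neither by the lack of the Hausdorff property nor by the discreteness of the coefficients. We write $\RR^\delta$ for the discrete group of real numbers.

\subsection{The \v{C}ech--de Rham Spectral Sequence}

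The bicomplex of \cite{IZ24} consists of the functions $\Mon^q\to\Omega^p(N)$. It is obtained by mapping the projective resolution \eqref{e:bar} into the de Rham resolution $\Omega^\bullet$ of $\RR^\delta$. So Theorem~\ref{t:main} and Corollary~\ref{c:singular} give the following.

\begin{corollary}[The \v{C}ech--de Rham Spectral Sequence]
The spectral sequence of this bicomplex, filtered by form degree, is the hypercohomology spectral sequence
$$E_1^{p,q}=H^q_\infty(X,\Omega^p)\Longrightarrow H^{p+q}_\infty(X,\RR^\delta).$$
It converges to the smooth singular cohomology of $X$ with real coefficients.
\end{corollary}

Hence the obstructions to the de Rham theorem in \cite{IZ24} are subquotients of $\infty$-stack cohomology groups, which is the setting in which \cite{Min24b} studies that theorem.

\subsection{Smooth Cochains}

If $\Mon$ is given the functional diffeology, then $\Mon^\bullet\times N$ becomes a simplicial diffeological space; compare \cite[Section 5.3]{Min24a}. One might then keep only the \textbf{smooth cochains}, which are the smooth maps $\Mon^k\times N\to A$. These miss even the fundamental class of a sphere.

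\begin{proposition}[Smooth Cochains on the Sphere]\label{p:smooth}
Every smooth $2$-cocycle represents zero in $\HIZ^2(\Sph^2,\RR^\delta)\cong\RR$.
\end{proposition}

\begin{proof}
Let $q$ be a plot of $\Sph^2$, defined on the disc of radius $2$ in $\CC$, that equals a constant $x_0$ outside the unit disc and covers the sphere with degree $1$. Let $I=(-1,2)\subseteq N$ be the domain of a constant plot with value $x_0$. Define $m,m',n_s\in\Mon$, for $s\in I$, to be the identity outside $I$, and for $t\in I$ put
$$m(t):=\tfrac32e^{2\pi it}\in U_q,\qquad m'(t):=\tfrac32\in U_q,\qquad n_s(t):=s\in I.$$
Then $mn_0=mn_1=m'n_0=m'n_1=m'$.

Let $\iota$ be a smooth $1$-simplex in $I$ from $0$ to $1$, and choose $\Delta\in S_2(U_q)$ with boundary $m\iota-m'\iota$. In the double complex of Corollary~\ref{c:singular}, put
$$y:=(m,\iota)-(m',\iota),\qquad z:=(m,n_1,0)-(m,n_0,0)-(m',n_1,0)+(m',n_0,0),$$
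where $0\in I$. The bar boundary of $y$ is $m\iota-m'\iota$. The singular boundary of $y$ and the bar boundary of $z$ are both
$$(m,1)-(m,0)-(m',1)+(m',0).$$
So, with suitable signs, $\Delta$, $y$ and $z$ add up to a cycle of the total complex. By \eqref{e:zigzag}, the value of a cocycle $c$ on the singular cycle $q_*\Delta$ is $\pm c(z)$.

The area form has non-zero integral over $q_*\Delta$, by Stokes' theorem. So a class in $\HIZ^2(\Sph^2,\RR^\delta)\cong\RR$ is determined by this value. But $s\mapsto n_s$ is a smooth path in $\Mon$, and so $c(z)=0$ whenever $c$ is smooth.
\end{proof}

\subsection{A Metrisable Counterexample}

Put $r(z):=z(2+\sin(1/z))$ for $z>0$ and $r(0):=0$, and consider the closed set
$$E:=\{(x,z)\in\RR^2\times[0,\infty)\mid |x|=r(z)\}\subseteq\RR^3.$$
Let $X$ be two copies of $\RR^3$ glued along $E$, with the quotient diffeology. The two maps $v\mapsto(v,\pm\operatorname{dist}(v,E))$ embed the topological space $X$ as a closed subset of $\RR^4$. So $X$ is metrisable, and topological \v{C}ech and sheaf cohomology agree on it.

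\begin{proposition}[A Metrisable Counterexample]\label{p:hausdorff}
For every discrete $A$, we have $\cH^2(X,A)=0$ and $H^2(X,A)\cong A$.
\end{proposition}

\begin{proof}
A path in $E$ from the origin to another point passes through the heights $z_n=1/((n+\frac12)\pi)$ for all large $n$, and it reaches them for the first time in order of height. At these heights, $|x|=(2+(-1)^n)z_n$. Since $\sum z_n=\infty$, the path has infinite length, and so is not smooth. Thus $E$, with the subset diffeology, is the disjoint union of a point and the cylinder $E\setminus\{0\}$. By Lemmas~\ref{l:mv} and~\ref{l:projective}, $H^2(X,A)\cong H^1(E,A)\cong A$.

Let $c\in\cH^2(Y/X,A)$, where $Y$ is a nebula. Choose a ball $B$ about the origin such that both of its copies lift to $Y$. For small $\varepsilon>0$, the disc $\Pi:=B\cap\{z=\varepsilon\}$ contains the circle $C:=E\cap\{z=\varepsilon\}$. Let $\Sigma$ be two copies of $\Pi$ glued along $C$. By Lemma~\ref{l:mv}, the restriction $H^2(X,A)\to H^2(\Sigma,A)$ is identified with $H^1(E,A)\to H^1(C,A)$, which is an isomorphism.

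Since $\Pi\amalg\Pi$ lifts to $Y$, the restriction of $\kappa(c)$ to $\Sigma$ comes from $\cH^2((\Pi\amalg\Pi)/\Sigma,A)$. Each fibre product over $\Sigma$ of copies of the two discs is either $\Pi$ or $C$, and so is connected. This group is therefore the second cohomology of the nerve of the pair groupoid on two points, which vanishes. Hence $\kappa(c)=0$, and the claim follows from Proposition~\ref{p:low}.
\end{proof}

\subsection{Gerbes}

For an abelian diffeological group $G$, the group $\cH^1(X,G)$ classifies principal $G$-bundles \cite{KWW}. Equivalently, it classifies anafunctors from $X$ to $G$ up to isomorphism \cite[Subsection 7.3]{Watts}. The corresponding statement for $G$-gerbes, which are classified by $H^2(X,G)$, is false.

\begin{example}[A Gerbe with No Cocycle]
Let $X$ be $\RR^3$ with two origins, and give $\mathrm{U}(1)$ its manifold diffeology. By Lemmas~\ref{l:mv} and~\ref{l:projective},
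$$H^2(X,\mathrm{U}(1))\cong H^1(\RR^3\setminus\{0\},\mathrm{U}(1))\cong\ZZ,$$
the group of circle bundles on $\RR^3\setminus\{0\}$. Let $X'$ be the union of the two copies of a ball about the origin. The same computation shows that restriction to $X'$ is an isomorphism. For a small enough radius, both copies lift to any given nebula, and the \v{C}ech cohomology of a cover by two open sets vanishes in degree $2$. So $\kappa=0$ in this degree, and $\cH^2(X,\mathrm{U}(1))=0$ by Proposition~\ref{p:low}. No non-trivial gerbe on $X$ is given by a cocycle on a nebulaic groupoid. By Theorem~\ref{t:main}, every one is given by a cocycle on the gauge monoid.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
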